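\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SpTn}{\Sp_{T(n)}}
\newcommand{\SpKn}{\Sp_{K(n)}}
\newcommand{\Stab}{\mathcal{O}^{\times}}
\newcommand{\Fpn}{\FF_{p^n}}
\newcommand{\Sus}[1]{\Sigma^{[#1]}}
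\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\tel}{tel}
\DeclareMathOperator*{\colim}{colim}

\title{Telescopic $p$-adic Spheres from the Homotopy Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Keidar's theorem that, at every prime $p$ and height $n\ge1$, the group $\Pic(\SpTn)$ contains a copy of $\lim_k\ZZ/p^k(2p^n-2)$ topologically generated by the suspension of the unit. Each Picard element is written down as a mapping telescope, and the group law is checked in the homotopy category of finite spectra. We also recover the application to non-Abelian Galois extensions of the $T(n)$-local sphere.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and overview}

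\subsubsection*{Chromatic homotopy theory}
At a prime $p$ and a height $n\ge1$ there are two monochromatic categories of spectra, $\SpKn\subseteq\SpTn$. The smaller one can be studied through Morava $E$-theory. The larger one is built from finite spectra and their $v_n$-self-maps, and it is strictly larger when $n\ge2$ \cite{BHLS}. One would like to know which $K(n)$-local constructions lift to it.

\subsubsection*{The Picard group}
Put $q=2(p^n-1)$ and
\[
\Lambda=\lim_k\ZZ/qp^k\;\cong\;\ZZ_p\times\ZZ/a_p(p^n-1),
\]
where $a_2=1$ and $a_p=2$ for odd $p$. The suspensions of the $K(n)$-local sphere interpolate to a subgroup $\Lambda\subseteq\Pic(\SpKn)$; see \cite{HMS,Str,HoSt}. Carmeli, Schlank and Yanovski \cite{CSY} found a copy of $\ZZ/(p-1)$ in $\Pic(\SpTn)$, and Keidar \cite{Kei} lifted the whole of $\Lambda$. Our purpose is to give a simpler proof of Keidar's theorem.

We topologize $\Pic(\SpTn)$ as Hovey and Strickland \cite[\S14]{HoSt} do $K(n)$-locally. The neighborhoods of the unit are generated by the subgroups
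\[
U_X=\{P\mid P\otimes L_{T(n)}X\simeq L_{T(n)}X\},
\]
where $X$ runs over the finite spectra of type $\ge n$.

\begin{alphThm}[{\cite[Theorem A]{Kei}}; Theorems \ref{thm:hom} and \ref{thm:inj}]\label{thm:A}
There is a continuous injective homomorphism
\[
\Lambda\longrightarrow\Pic(\SpTn),\qquad\lambda\longmapsto S^\lambda,
\]
with $S^1\simeq\Sigma\Sph_{T(n)}$. Thus its image is a copy of $\Lambda$ topologically generated by $\Sigma\Sph_{T(n)}$. The functor $L_{K(n)}$ maps this image isomorphically onto the closed subgroup of $\Pic(\SpKn)$ generated by $\Sigma\Sph_{K(n)}$.
\end{alphThm}

\subsubsection*{Galois theory}
Let $\Stab$ be the automorphism group of the height $n$ Honda formal group. The Galois group of $\Sph_{K(n)}$ is $\Stab\rtimes\widehat\ZZ$ \cite[Theorem 10.9]{Mat}. Let $\pi\colon\Stab\to\Fpn^\times$ be the reduction map. Let $\delta\colon\Stab\to U=1+p\ZZ_p$ be the determinant followed by the projection $\ZZ_p^\times=\FF_p^\times\times U\to U$.

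\begin{alphThm}[{\cite[Theorem B]{Kei}}; Theorem \ref{thm:gal} and Corollary \ref{cor:progal}]\label{thm:B}
The pro-Galois extension of $\Sph_{K(n)}$ classified by
\[
(\delta,\pi)\rtimes\mathrm{id}\colon\Stab\rtimes\widehat\ZZ\longrightarrow(U\times\Fpn^\times)\rtimes\widehat\ZZ
\]
lifts to a pro-Galois extension of $\Sph_{T(n)}$ with the same group. In particular, its subextension with group $\Fpn^\times\rtimes\ZZ/n$ lifts.
\end{alphThm}

The group $U\times\Fpn^\times$ is written $\ZZ_p^\times\oplus_{\FF_p^\times}\Fpn^\times$ in \cite{Kei}. As reported there, Burklund, Clausen and Levy have announced that all finite Galois extensions lift. We do not use their result.

\subsection{Methods}

\subsubsection*{The construction}
The periodicity theorem shows that, for $X$ finite of type $\ge n$, the spectrum $\Sigma^aL_{T(n)}X$ is a locally constant function of $a\in\NN\subset\Lambda$. This defines a functor $\Sus\lambda$ between homotopy categories for each $\lambda\in\Lambda$. We write $\Sph_{T(n)}$ as the localized telescope of a sequence $V_1\to V_2\to\cdots$ of such finite spectra, and set
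\[
S^\lambda=\tel_i\Sus\lambda V_i .
\]
The sequences $(V_i\otimes V_i)$ and $(V_i)$ have the same telescope, so they can be interleaved up to homotopy. Every functor preserves an interleaving. This gives $S^\lambda\otimes S^\mu\simeq S^{\lambda+\mu}$, which proves invertibility and the group law at once.

\subsubsection*{Relation to earlier work}
The idea of interpolating the suspension functor on telescopic compact objects is Keidar's. In \cite{Kei} it is carried out coherently, so as to obtain automorphisms of an $\infty$-category. That requires lax limits in a $3$-category of presentable $2$-categories, root and localization adjunctions, and an action of a double loop space. We need none of this, because the isomorphism class of a telescope depends only on a sequence in the homotopy category. In exchange, we recover neither the coherent action nor the categorical form of the periodicity theorem \cite[Theorem C]{Kei}.

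The individual ingredients are classical. Building $p$-adic spheres from shifted finite complexes joined by $v_n$-self-maps goes back to Hopkins, Mahowald and Sadofsky \cite{HMS}; see also \cite{Str,HoSt}. In their $K(n)$-local setting, invertibility can be read off from homology. Resolving the unit by type $n$ complexes is the device behind the Bousfield--Kuhn functor \cite{Bou,Kuh}. Lemma \ref{lem:natural} follows \cite[\S3]{HS}, and Lemma \ref{lem:resolution} is a standard construction of a finite localization \cite{Mil,Ric}. For injectivity we use the same two invariants as \cite{Kei}. Our contribution is the observation that these ingredients, with the interleaving argument, suffice telescopically.

\subsubsection*{Kummer theory}
As in \cite{Kei}, Theorem \ref{thm:B} comes from a Picard element of order $p^n-1$. We write down its Kummer algebra in the homotopy category and lift it using Ramzi's theorem on separable algebras \cite{Ram}. This step plays no part in the proof of Theorem \ref{thm:A}.

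\subsection{Organization}
Section \ref{sec:per} constructs the functors $\Sus\lambda$. Section \ref{sec:pic} proves Theorem \ref{thm:A}, and Section \ref{sec:gal} deduces Theorem \ref{thm:B}.

\subsection{Conventions}
\begin{enumerate}
\item All spectra are $p$-local. We write $L=L_{T(n)}$ and $\one=L\Sph$. Tensor products and colimits of $T(n)$-local spectra are formed in $\SpTn$.
\item $\cH$ is the homotopy category of $\SpTn$.
\item $\cF$ is the homotopy category of finite spectra of type $\ge n$, that is, of finite $X$ with $K(j)_*X=0$ for $j<n$. It is closed under tensor products and under the duality $D$.
\item $\NN=\{0,1,2,\dots\}$, and $\lambda_p\in\ZZ_p$ is the $p$-adic component of $\lambda\in\Lambda$.
\end{enumerate}

\section{The periodicity theorem}\label{sec:per}

\subsection{Normalized self-maps}

\begin{definition}
A self-map $v\colon\Sigma^dX\to X$ of a finite spectrum is \emph{normalized} if, for some $k\ge0$, its degree is $d=qp^k$, the map $K(n)_*v$ is multiplication by $v_n^{p^k}$, and $K(j)_*v$ is nilpotent for $j\ne n$.
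\end{definition}

If $v$ is normalized, then so are $v^p$ and $Dv$. By the K\"unneth isomorphism, so is $v\otimes1_Y$ for any finite $Y$. We use the following results of Hopkins and Smith.

\begin{theorem}[{\cite[Theorems 3, 7 and 9]{HS}}]\label{thm:HS}\leavevmode
\begin{enumerate}
\item A self-map of a finite spectrum is nilpotent if it is nilpotent on $K(j)_*$ for all $0\le j<\infty$.
\item A finite spectrum of type exactly $n$ generates $\cF$ as a thick subcategory.
\item Every $X\in\cF$ has a normalized self-map.
\end{enumerate}
\end{theorem}

Finite spectra of type exactly $n$ exist by \cite{Mit}, and $T(n)$ is the telescope of a normalized self-map of one of them. By (1), finite spectra of type $>n$ are $T(n)$-acyclic. This applies to the cofiber of a normalized self-map $v$ of any $X\in\cF$, so $Lv$ is an isomorphism.

\begin{lemma}\label{lem:natural}
Let $v$ and $w$ be normalized self-maps of $X,Y\in\cF$, of the same degree. For all large $k$, we have $w^{p^k}f=fv^{p^k}$ for every $f\colon X\to Y$.
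\end{lemma}

\begin{proof}
Consider the self-maps $x=1\otimes w$ and $y=Dv\otimes1$ of $DX\otimes Y$. They are normalized, and they commute because their degree is even. So $z=x-y$ is zero on $K(n)_*$ and nilpotent on every other $K(j)_*$. By Theorem \ref{thm:HS}(1), $z^N=0$ for some $N$. Since $DX\otimes Y$ is finite and rationally trivial, also $p^rz=0$ for some $r$. For large $k$, the number $p^r$ divides $\binom{p^k}{i}$ for all $0<i<N$, and hence
\[
x^{p^k}=(y+z)^{p^k}=y^{p^k}.
\]
On $\pi_*(DX\otimes Y)=[X,Y]_*$, the map $x$ acts by postcomposition with $w$, and $y$ acts by precomposition with $v$. Evaluating on $f$ gives the claim.
\end{proof}

Choose for each $X\in\cF$ a normalized self-map $v_X$, and let $d_X$ be its degree. For $a\ge b$ in $\NN$ with $a\equiv b\pmod{d_X}$, define an isomorphism in $\cH$ by
\[
t_X^{a,b}=\Sigma^bL\bigl(v_X^{(a-b)/d_X}\bigr)\colon\Sigma^aLX\longrightarrow\Sigma^bLX,
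\]
and let $t_X^{b,a}$ be its inverse. Then $t_X^{b,c}\,t_X^{a,b}=t_X^{a,c}$ whenever $a\equiv b\equiv c\pmod{d_X}$.

\begin{corollary}\label{cor:t}
For $X,Y\in\cF$ there is a $k$ such that the following hold whenever $a\equiv b$ and $a'\equiv b'$ modulo $qp^k$.
\begin{enumerate}
\item $t_Y^{a,b}\circ\Sigma^aLf=\Sigma^bLf\circ t_X^{a,b}$ for every $f\colon X\to Y$.
\item $t_X^{a,b}\otimes t_Y^{a',b'}=t_{X\otimes Y}^{a+a',b+b'}$, under the shuffle isomorphisms $\Sigma^cLX\otimes\Sigma^{c'}LY\cong\Sigma^{c+c'}L(X\otimes Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Any two normalized self-maps have powers that are normalized and of the same degree. So (1) follows from Lemma \ref{lem:natural}.

For (2), apply the lemma to the identity of $X\otimes Y$ and the three normalized self-maps $v_X\otimes1$, $1\otimes v_Y$ and $v_{X\otimes Y}$. For large $k$, their powers of degree $qp^k$ coincide. This proves (2) when $a'=b'$ and when $a=b$; no signs arise, since $qp^k$ is even. The general case is a composite of these two.
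\end{proof}

\subsection{Suspension by an element of $\Lambda$}

Fix $\lambda\in\Lambda$. We say that $a\in\NN$ is \emph{close to} $\lambda$ if $a\equiv\lambda\pmod{qp^k}$, where $k$ is large enough for Corollary \ref{cor:t} to apply to the finitely many objects under discussion. Such $a$ always exist.

\begin{definition}
For $X\in\cF$, the maps $t_X^{a,b}$ form a transitive system of isomorphisms among the objects $\Sigma^aLX$ with $a\equiv\lambda\pmod{d_X}$. Let $\Sus\lambda X$ be any one of these objects. It comes with isomorphisms
\[
\iota_a\colon\Sus\lambda X\longrightarrow\Sigma^aLX\qquad\text{satisfying}\qquad t_X^{a,b}\iota_a=\iota_b .
\]
For $f\colon X\to Y$, put $\Sus\lambda f=\iota_a^{-1}\circ\Sigma^aLf\circ\iota_a$ with $a$ close to $\lambda$.
\end{definition}

By Corollary \ref{cor:t}(1), the map $\Sus\lambda f$ does not depend on $a$. For two composable maps we may use the same $a$, so we have defined a functor $\Sus\lambda\colon\cF\to\cH$.

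\begin{proposition}\label{prop:sus}
For $a\in\NN$ and $\lambda,\mu\in\Lambda$, there are isomorphisms in $\cH$, natural in $X,Y\in\cF$,
\[
\Sus aX\cong\Sigma^aLX,\qquad\Sus\lambda X\otimes\Sus\mu Y\cong\Sus{\lambda+\mu}(X\otimes Y).
\]
\end{proposition}

\begin{proof}
The first is $\iota_a$, which is natural because $a$ is always close to itself. For the second, take $a$ close to $\lambda$ and $a'$ close to $\mu$, and form
\[
\Sus\lambda X\otimes\Sus\mu Y\xrightarrow{\iota_a\otimes\iota_{a'}}\Sigma^aLX\otimes\Sigma^{a'}LY\cong\Sigma^{a+a'}L(X\otimes Y)\xrightarrow{\iota_{a+a'}^{-1}}\Sus{\lambda+\mu}(X\otimes Y).
\]
By Corollary \ref{cor:t}(2), this does not depend on $a$ and $a'$. Given maps $X\to X'$ and $Y\to Y'$, use the same $a$ and $a'$ for $(X,Y)$ and for $(X',Y')$. The naturality square then becomes that of the shuffle isomorphism.
\end{proof}

\section{The telescopic Picard group}\label{sec:pic}

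\subsection{Telescopes}

Let $Z_1\to Z_2\to\cdots$ be a sequence in the homotopy category of $\Sp$ or of $\SpTn$. Its \emph{telescope} $\tel_iZ_i$ is the colimit of any sequence of representing maps. There are no relations among the arrows of a sequence, so a homotopy commutative ladder between two sequences lifts to a map of diagrams. Therefore isomorphic sequences in the homotopy category have isomorphic telescopes. By cofinality, passing to a subsequence does not change the telescope, and
\begin{equation}\label{eq:tel}
\tel_iZ_i\otimes\tel_iZ_i'\simeq\tel_i(Z_i\otimes Z_i').
\end{equation}

\begin{lemma}\label{lem:interleave}
Let $(X_i)$ and $(Y_i)$ be sequences in $\cF$ with isomorphic telescopes in $\Sp$. Then $\tel_iFX_i\simeq\tel_iFY_i$ for every functor $F\colon\cF\to\cH$.
\end{lemma}

\begin{proof}
Let $Z$ be the common telescope. For finite $A$ we have $[A,Z]=\colim_i[A,X_i]=\colim_i[A,Y_i]$. Using this, we construct a sequence in $\cF$ of maps over $Z$,
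\[
X_{i_1}\to Y_{j_1}\to X_{i_2}\to Y_{j_2}\to\cdots,\qquad i_1<i_2<\cdots,\quad j_1<j_2<\cdots,
\]
in which the composite of any two consecutive maps is a transition map of $(X_i)$ or of $(Y_i)$.

To start, factor $X_1\to Z$ through some $Y_j$. Given $X_i\to Y_j$ over $Z$, factor $Y_j\to Z$ through some $X_{i'}$ with $i'>i$. The composite $X_i\to Y_j\to X_{i'}$ and the transition map agree in $[X_i,Z]$, so they agree after increasing $i'$. Continue with the roles of the two sequences exchanged.

Now apply $F$. The resulting sequence has a subsequence in common with $(FX_i)$ and another in common with $(FY_i)$. So all three have the same telescope.
\end{proof}

\begin{lemma}\label{lem:resolution}
There is a sequence $(V_i)$ in $\cF$ whose telescope $C\in\Sp$ satisfies
\[
C\otimes X\simeq X\quad\text{for all }X\in\cF,\qquad C\otimes C\simeq C,\qquad LC\simeq\one .
\]
\end{lemma}

\begin{proof}
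Take a finite $M$ of type exactly $n$, and let $\eta\colon\Sph\to Y$ be the cofiber of the evaluation map $DM\otimes M\to\Sph$. Evaluation has a section after tensoring with $M$, so $M\otimes\eta$ is null. Hence $Y^\infty=\colim_iY^{\otimes i}$, formed along $\eta$, satisfies $M\otimes Y^\infty=0$. By Theorem \ref{thm:HS}(2), $X\otimes Y^\infty=0$ for all $X\in\cF$.

Let $V_i$ be the fiber of $\Sph\to Y^{\otimes i}$. It lies in $\cF$, since $\eta$ is a $K(j)$-equivalence for $j<n$. The telescope $C$ is the fiber of $\Sph\to Y^\infty$. So $C\to\Sph$ becomes an isomorphism after tensoring with any object of $\cF$, and hence with any telescope of such objects. Both $C$ and $T(n)$ are such telescopes.
\end{proof}

\subsection{Constructing Picard elements}

\begin{definition}
For $\lambda\in\Lambda$, put $S^\lambda=\tel_i\Sus\lambda V_i\in\SpTn$.
\end{definition}

\begin{theorem}\label{thm:hom}
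The assignment $\lambda\mapsto S^\lambda$ is a continuous homomorphism $\Lambda\to\Pic(\SpTn)$, and $S^1\simeq\Sigma\one$.
\end{theorem}

\begin{proof}
For $a\in\NN$, Proposition \ref{prop:sus} gives $S^a\simeq\Sigma^aLC\simeq\Sigma^a\one$. For $\lambda,\mu\in\Lambda$ we have
\[
S^\lambda\otimes S^\mu
\simeq\tel_i\bigl(\Sus\lambda V_i\otimes\Sus\mu V_i\bigr)
\simeq\tel_i\Sus{\lambda+\mu}(V_i\otimes V_i)
\simeq\tel_i\Sus{\lambda+\mu}V_i
=S^{\lambda+\mu}.
\]
The first isomorphism is \eqref{eq:tel}, and the second is Proposition \ref{prop:sus}. The third is Lemma \ref{lem:interleave}, which applies because $\tel_i(V_i\otimes V_i)\simeq C\otimes C\simeq C$. In particular $S^\lambda\otimes S^{-\lambda}\simeq\one$, so we have a homomorphism to the Picard group.

For $X\in\cF$, compare $(V_i\otimes X)$ with the constant sequence on $X$. The same three steps give
\[
S^\lambda\otimes LX\simeq\tel_i\Sus\lambda(V_i\otimes X)\simeq\Sus\lambda X .
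\]
If $\lambda\equiv0\pmod{d_X}$, the right side is isomorphic to $LX$ by $\iota_0$. So the preimage of $U_X$ contains the open subgroup $d_X\Lambda$, which proves continuity.
\end{proof}

\subsection{Injectivity}\label{subsec:inj}

\begin{lemma}\label{lem:cont}
Every homomorphism from $\Lambda$ to a profinite group is continuous, and hence is determined by its value at $1$.
\end{lemma}

\begin{proof}
The preimage of a normal subgroup of finite index $N$ contains $N\Lambda$, which is open. The subgroup $\ZZ$ is dense in $\Lambda$.
\end{proof}

Let $E$ be the Morava $E$-theory of the Honda formal group over $\Fpn$. The ring $E_0=W(\Fpn)[[u_1,\dots,u_{n-1}]]$ has maximal ideal $\fm$, and $E_0^\times$ is profinite. We recall three standard facts.
\begin{enumerate}
\item[(E1)] The group $\GG=\Stab\rtimes\Gal(\Fpn/\FF_p)$ acts on the ring spectrum $E$. The subgroup $\Stab$ acts $W(\Fpn)$-linearly on homotopy, and the Galois group acts on $W(\Fpn)$ in the usual way \cite{GH}.
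\item[(E2)] There is a sign $\epsilon=\pm1$, depending on conventions, such that $\Stab$ acts on $\pi_2E/\fm$ by $\pi^\epsilon$, and a central element $g\in\ZZ_p^\times\subseteq\Stab$ acts on $\pi_{2t}E$ by $g^{\epsilon t}$ \cite{DH}.
\item[(E3)] For $P\in\Pic(\SpKn)$, the module $E^*(P)$ is free of rank one over $E^*$. Consequently $E^*(P)\otimes_{E^*}E^*(Q)\cong E^*(P\otimes Q)$ for invertible $P$ and $Q$; see \cite[Theorem 1.3]{HMS} and \cite[\S14]{HoSt}.
\end{enumerate}
Both $K(n)_*$ and $E^*$ are unchanged by $K(n)$-localization, so (E3) also applies to $P\in\Pic(\SpTn)$.

\begin{theorem}\label{thm:inj}
The composite $\Lambda\to\Pic(\SpTn)\to\Pic(\SpKn)$ is injective. Its image is the closed subgroup generated by $\Sigma\Sph_{K(n)}$.
\end{theorem}

\begin{proof}
We evaluate two homomorphisms out of $\Pic(\SpKn)$ on $L_{K(n)}S^\lambda$.

For invertible $P$, the K\"unneth isomorphism shows that $K(n)_*P$ is one-dimensional over $K(n)_*$. The degree of a generator defines a homomorphism to $\ZZ/q$, which sends $\Sigma\Sph_{K(n)}$ to $1$. By Lemma \ref{lem:cont}, its value on $L_{K(n)}S^\lambda$ is $\lambda\bmod q$.

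Next, let $g=1+p^2\in\ZZ_p^\times$. By (E3), $E^0(P\otimes P)$ is free of rank one over $E_0$. By (E2), $g$ acts on it $E_0$-linearly, and hence by a scalar $\chi(P)\in E_0^\times$. The map $\chi$ is a homomorphism by (E3). Since $E^0(\Sigma^2\Sph)=\pi_2E$, we have $\chi(\Sigma\Sph_{K(n)})=g^\epsilon$. By Lemma \ref{lem:cont},
\[
\chi(L_{K(n)}S^\lambda)=(1+p^2)^{\epsilon\lambda_p}\in\ZZ_p^\times\subseteq E_0^\times .
\]

If $L_{K(n)}S^\lambda$ is trivial, it follows that $\lambda\equiv0\pmod q$ and $\lambda_p=0$. Hence $\lambda=0$.

Finally, $\Pic(\SpKn)$ is profinite \cite[Proposition 14.3]{HoSt}. So the composite is continuous by Lemma \ref{lem:cont}, and its image is the closure of the image of $\ZZ$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Galois extensions}\label{sec:gal}

Let $G$ be a finite group. A commutative algebra $R$ with a $G$-action is \emph{$G$-Galois} if the canonical maps $\one\to R^{hG}$ and $R\otimes R\to\prod_GR$ are isomorphisms \cite{Rog}. Let $\overline E$ be Morava $E$-theory over $\overline\FF_p$. By \cite[Theorem 10.9]{Mat}, a $G$-Galois extension $R$ of $\Sph_{K(n)}$ is classified by the action of $\Stab\rtimes\widehat\ZZ$ on the $G$-torsor of commutative algebra maps $R\to\overline E$. Thus it is classified by a homomorphism $\rho$ if some such map $\varphi$ satisfies $g\varphi=\varphi\rho(g)$ for all $g$.

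An algebra is \emph{separable} if its multiplication has a bimodule section. We use the following case of the second main theorem of \cite{Ram}.

\begin{theorem}[Ramzi]\label{thm:ramzi}
A separable commutative algebra $R$ in $\cH$ lifts essentially uniquely to $\CAlg(\SpTn)$. For every $B\in\CAlg(\SpTn)$, the map
\[
\Map_{\CAlg(\SpTn)}(R,B)\longrightarrow\Hom_{\CAlg(\cH)}(R,B)
\]
is an equivalence.
\end{theorem}

In particular, group actions on such algebras, and diagrams of them, lift as well.

\subsection{The Kummer algebra}

Put $m=p^n-1$, and write $[\zeta]\in W(\Fpn)$ for the Teichm\"uller lift of $\zeta\in\Fpn^\times$. Let
\[
P=S^\lambda,\qquad\lambda=(0,2\epsilon)\in\ZZ_p\times\ZZ/a_pm .
\]
Then $m\lambda=0$, and $\lambda=2\epsilon+2m\nu$ for some $\nu\in\Lambda$. In particular, $P$ is a tensor square.

\begin{lemma}\label{lem:x}
There are an isomorphism $\theta\colon P^{\otimes m}\to\one$ and a class $x\in E^0(P)$ such that $x^m=1$ under $\theta$, the group $\Gal(\Fpn/\FF_p)$ fixes $x$, and $gx=[\pi(g)]x$ for all $g\in\Stab$.
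\end{lemma}

\begin{proof}
We have $P\simeq S^{2\epsilon}\otimes(S^{2\nu})^{\otimes m}$. The group $\Stab$ acts on the line $E^0(S^{2\nu})/\fm$ by a character with values in $\Fpn^\times$, whose $m$-th power is trivial. So by (E2) and (E3), it acts on $E^0(P)/\fm$ by $\pi$.

By Hilbert's Theorem 90, this line has a Galois-invariant generator $\bar x$. For any choice of $\theta$, the element $\bar x^m\in\Fpn^\times$ is Galois-invariant, and so lies in $\FF_p^\times$. After multiplying $\theta$ by an integer prime to $p$, we may assume that $\bar x^m=1$.

By Hensel's lemma, $\bar x$ has a unique lift $x$ with $x^m=1$. The Galois conjugates of $x$ and the classes $[\pi(g)]^{-1}gx$ are also such lifts, so they all equal $x$.
\end{proof}

Write $P=Q\otimes Q$. The symmetry of $Q\otimes Q$ is a scalar $e\in\pi_0\one$ with $e^2=1$, so the symmetry of $P\otimes P$ is $e^4=1$. Hence all permutations of the factors of $P^{\otimes i}$ act as the identity in $\cH$. It follows that
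\[
A=\bigoplus_{0\le i<m}P^{\otimes i}
\]
is a commutative algebra in $\cH$. Its product is concatenation, followed by $\theta$ on $m$ of the factors if there are at least $m$; the choice of these factors is immaterial.

The category $\cH$ is $\ZZ_p$-linear, since $\one$ is $p$-complete. For $k\ge1$, let $W_k=W(\FF_{p^{nk}})$, which is finite free over $\ZZ_p$, and put
\[
R_k=W_k\otimes_{\ZZ_p}A,\qquad G_k=\Fpn^\times\rtimes\Gal(\FF_{p^{nk}}/\FF_p).
\]
The group $G_k$ acts on the algebra $R_k$. An element $\zeta\in\Fpn^\times$ acts on $W_k\otimes P^{\otimes i}$ by $[\zeta]^i$, and the Galois group acts on $W_k$.

\subsection{Telescopic lifting}

\begin{theorem}\label{thm:gal}
The algebra $R_k$ lifts to a $G_k$-Galois extension of $\Sph_{T(n)}$. Its $K(n)$-localization is classified by the map $\rho_k\colon\Stab\rtimes\widehat\ZZ\to G_k$ induced by $\pi\rtimes\mathrm{id}$.
\end{theorem}

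\begin{proof}
Write $R=R_k$ and $G=G_k$, and choose a basis $(w_j)$ of $W_k$ over $\ZZ_p$. Multiplication gives isomorphisms $R\otimes P^{\otimes i}\cong R$, and these identify $R\otimes R$ with $\bigoplus_{i,j}R$. The canonical map $R\otimes R\to\prod_GR$ then has the matrix
\[
\bigl([\zeta]^i\,\sigma(w_j)\bigr)_{(\zeta,\sigma),(i,j)} .
\]
This is the Kronecker product of the Vandermonde matrix $([\zeta]^i)$ with the matrix $(\sigma(w_j))$. Both are invertible modulo $p$, and hence over $W_k$. So $R\otimes R\cong\prod_GR$.

Under this isomorphism of algebras, the multiplication of $R$ is the projection to a factor. Hence $R$ is separable, and by Theorem \ref{thm:ramzi} it lifts to $\CAlg(\SpTn)$ together with its $G$-action. The object $R$ is dualizable and has $\one$ as a summand, so $R\otimes-$ preserves limits and is conservative. It takes $\one\to R^{hG}$ to the isomorphism $R\to(\prod_GR)^{hG}$. Thus $R$ is $G$-Galois, and the same argument shows that $L_{K(n)}R$ is $G$-Galois.

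The inclusion $W_k\subseteq\pi_0\overline E$ and the class $x$ define a map $\varphi\colon R\to\overline E$ of algebras in $\cH$, given by $w\otimes P^{\otimes i}\mapsto wx^i$. By Lemma \ref{lem:x}, it satisfies $g\varphi=\varphi\rho_k(g)$ for $g\in\Stab$ and for $g\in\widehat\ZZ$, and hence for all $g$. By Theorem \ref{thm:ramzi}, the map $\varphi$ and these identities lift to $\CAlg(\SpTn)$. Since $\overline E$ is $K(n)$-local, this identifies the classifying homomorphism of $L_{K(n)}R$ with $\rho_k$.
\end{proof}

The case $k=1$ is the extension with group $\Fpn^\times\rtimes\ZZ/n$.

\begin{corollary}\label{cor:progal}
There is a pro-Galois extension of $\Sph_{T(n)}$ with group $(U\times\Fpn^\times)\rtimes\widehat\ZZ$ whose $K(n)$-localization is classified by $(\delta,\pi)\rtimes\mathrm{id}$.
\end{corollary}

\begin{proof}
For $k\mid k'$, the inclusion $W_k\subseteq W_{k'}$ gives an equivariant map $R_k\to R_{k'}$. By Theorems \ref{thm:ramzi} and \ref{thm:gal}, these maps assemble into a pro-Galois extension with group $\Fpn^\times\rtimes\widehat\ZZ$, lifting the one classified by $\pi\rtimes\mathrm{id}$.

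Since $\widehat\ZZ$ acts trivially on $U$, the map $\delta$ extends to a character $\Stab\rtimes\widehat\ZZ\to U$ that is trivial on $\widehat\ZZ$. The finite Abelian Galois extensions of $\Sph_{K(n)}$ lift compatibly to $\Sph_{T(n)}$, by \cite[Theorem A and the discussion following it]{CSY}. So the pro-Galois extension classified by this character lifts. The tensor product of the two lifts has group
\[
U\times(\Fpn^\times\rtimes\widehat\ZZ)=(U\times\Fpn^\times)\rtimes\widehat\ZZ,
\]
and its $K(n)$-localization is classified by the product of the two homomorphisms.
\end{proof}

\begin{thebibliography}{BHLS23}

\bibitem[Bou01]{Bou} A.~K. Bousfield, \emph{On the telescopic homotopy theory of spaces}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[BHLS23]{BHLS} R.~Burklund, J.~Hahn, I.~Levy and T.~M. Schlank, \emph{$K$-theoretic counterexamples to Ravenel's telescope conjecture}, arXiv:2310.17459.

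\bibitem[CSY24]{CSY} S.~Carmeli, T.~M. Schlank and L.~Yanovski, \emph{Chromatic cyclotomic extensions}, Geom. Topol. 28 (2024); arXiv:2103.02471.

\bibitem[DH95]{DH} E.~S. Devinatz and M.~J. Hopkins, \emph{The action of the Morava stabilizer group on the Lubin--Tate moduli space of lifts}, Amer. J. Math. 117 (1995).

\bibitem[GH04]{GH} P.~G. Goerss and M.~J. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in Structured Ring Spectra, London Math. Soc. Lecture Note Ser. 315 (2004).

\bibitem[HMS94]{HMS} M.~J. Hopkins, M.~Mahowald and H.~Sadofsky, \emph{Constructions of elements in Picard groups}, Contemp. Math. 158 (1994).

\bibitem[HS98]{HS} M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998), 1--49.

\bibitem[HSt99]{HoSt} M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999), no.~666.

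\bibitem[Kei24]{Kei} S.~Keidar, \emph{On the telescopic Picard group}, arXiv:2412.07716.

\bibitem[Kuh08]{Kuh} N.~J. Kuhn, \emph{A guide to telescopic functors}, Homology Homotopy Appl. 10 (2008).

\bibitem[Mat16]{Mat} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[Mil92]{Mil} H.~Miller, \emph{Finite localizations}, Bol. Soc. Mat. Mexicana 37 (1992).

\bibitem[Mit85]{Mit} S.~A. Mitchell, \emph{Finite complexes with $A(n)$-free cohomology}, Topology 24 (1985).

\bibitem[Ram23]{Ram} M.~Ramzi, \emph{Separability in homotopical algebra}, arXiv:2305.17236.

\bibitem[Ric97]{Ric} J.~Rickard, \emph{Idempotent modules in the stable category}, J. London Math. Soc. 56 (1997).

\bibitem[Rog08]{Rog} J.~Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. 192 (2008), no.~898.

\bibitem[Str92]{Str} N.~P. Strickland, \emph{On the $p$-adic interpolation of stable homotopy groups}, in Adams Memorial Symposium on Algebraic Topology 2, London Math. Soc. Lecture Note Ser. 176 (1992).

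\end{thebibliography}

\end{document}
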